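\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Var}{Var}
\newcommand{\Sp}{{\mathbb S}^2}

\begin{document}

\centerline{\Large\bf Isometric embedding of planar geodesic spaces into $L_1$}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip\bigskip\noindent{\footnotesize{\bf Abstract.}
We prove that a complete geodesic metric on the plane embeds isometrically into $L_1$ if and only if it satisfies the pentagonal inequality, a condition on five points. The same holds for every compact geodesic space homeomorphic to a subset of the 2-sphere. Chalopin, Chepoi, and Naves had shown that non-positive curvature in the sense of Busemann is sufficient for a plane to embed. We also show that uniqueness of geodesics already suffices, and we determine all complete Riemannian surfaces which embed.}

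\section{Avant-propos}

Recognizing the finite metric subspaces of $L_1$ is an NP-complete problem \cite{DeLa}, so a simple criterion for isometric embeddability can be expected only in special classes of spaces. After the triangle inequality, the first necessary condition is the {\it pentagonal inequality}
\begin{equation}\label{penta}
d(x_1,x_2)+d(x_1,x_3)+d(x_2,x_3)+d(y_1,y_2)\le \sum_{i=1}^3\sum_{j=1}^2 d(x_i,y_j).
\end{equation}
It is sufficient for spaces with five points, but not for those with six \cite{DeLa}. By a theorem of Avis \cite{Av}, it is also sufficient for bipartite graphs.

If a bounded distortion is allowed, then planarity alone is enough: this is the planar embedding conjecture, proved in a recent preprint of OpenAI \cite{OAI}. Isometric embeddings of surfaces traditionally come from Crofton formulas, such as those of Blaschke for simple Finsler disks (see \cite{Co}) and of Alexander \cite{Al} for planes in which lines are shortest paths. Improving a constant-distortion result of Sidiropoulos \cite{Si}, Chalopin, Chepoi, and Naves \cite{CCN} extended Alexander's method and proved that every Busemann surface embeds isometrically into $L_1$. Some obstructions are known as well. A closed Riemannian surface which embeds must be homeomorphic to the sphere \cite{HKM,Ve}, and Campbell, Hendrey, Lund, and Tompkins \cite{CHLT} proved that a metric graph embeds if and only if it contains no theta.

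We replace the curvature hypothesis of \cite{CCN} by a condition which is both necessary and sufficient: a complete geodesic plane embeds exactly when it satisfies \eqref{penta}. We assume no smoothness, and geodesics need be neither unique nor extendable. The criterion also holds for spheres, for disks with holes, and for all other compact planar geodesic spaces.

When all geodesics extend to the boundary, the embedding follows quickly from the Okamura--Seymour theorem. Our main work concerns the spaces where they do not. We cut such a space along isometrically embedded circles, prove a Crofton formula for the pieces, and show that the embeddings of the pieces can be glued without loss. A nested family of cycles was used in a related way by Kumar \cite{Ku}, for embeddings with distortion.

\section{Preliminaries}

\subsection{$L_1$-embeddings}
A function $\delta$ on $X\times X$ is an {\it $L_1$-semimetric} if $\delta(x,y)=\|F(x)-F(y)\|_1$ for some map $F$ from $X$ to a space $L_1(\Omega,\mu)$. A metric space $(X,d)$ is {\it $L_1$-embeddable} if $d$ is an $L_1$-semimetric. On a finite set, the $L_1$-semimetrics are the nonnegative combinations of cut semimetrics \cite{DeLa}. In general, $\delta$ is an $L_1$-semimetric as soon as its restrictions to finite sets are \cite{BDK}. Hence sums, pullbacks, and pointwise limits of $L_1$-semimetrics are $L_1$-semimetrics. A metric space is {\it pentagonal} if \eqref{penta} holds for any five points, distinct or not. Cuts satisfy \eqref{penta}, so $L_1$-embeddable spaces are pentagonal.

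We will use the dual form of the {\it Okamura--Seymour theorem} \cite{OS} (see \cite{HST,Ku}): {\it for a finite connected plane graph $G$ with positive edge lengths and a face $F$ of $G$, there is an $L_1$-semimetric $\delta\le d_G$ on the vertices which equals $d_G$ on all pairs of vertices of $F$.}

\subsection{Geodesic spaces}
A {\it geodesic} is an isometric map from a compact real interval into $X$. The space is {\it (uniquely) geodesic} if any two points are joined by a (unique) geodesic. Subsets always carry the restricted metric, so a {\it geodesic subspace} is a subset containing at least one geodesic between any two of its points. Put
$$\per(u,v,z)=d(u,v)+d(v,z)+d(z,u),\qquad e_{uv}(z)=d(u,z)+d(z,v)-d(u,v).$$
The {\it interval} between $u$ and $v$ is $I(u,v)=\{z: e_{uv}(z)=0\}$, and the sets $K(u,v)=\{z: u\in I(v,z)\}$ are called {\it cones}. A set is {\it convex} if it contains the interval between any two of its points. A space is {\it proper} if its closed balls are compact. By the Hopf--Rinow theorem, complete locally compact geodesic spaces are proper.

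Let $\Sigma_L={\mathbb R}/2L{\mathbb Z}$, $L>0$, with the arc distance $|s-t|$. A {\it circle} of $X$ is a subset $C$ isometric to some $\Sigma_L$. The antipode in $C$ of a point $c\in C$ is denoted by $c^*$.

\subsection{Planar spaces}
A {\it planar geodesic space} is a geodesic space $X$ homeomorphic to a subset of the sphere $\Sp$. We identify $X$ with such a subset. It is a {\it geodesic plane} if it is homeomorphic to ${\mathbb R}^2=\Sp\setminus\{\infty\}$. The Busemann surfaces of \cite{CCN} are the geodesic planes in which the distance between any two affinely parametrized geodesics is convex; they are uniquely geodesic.

A circle $C$ of $X$ is a Jordan curve. We call the two components of $\Sp\setminus C$ the {\it disks} of $C$. Thus a ``disk'' is an open subset of $\Sp$, not necessarily contained in $X$, whose boundary is a circle of $X$. If $X$ is compact, its {\it faces} are the components of $\Sp\setminus X$.

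Given distinct $y,o\in\Sp$, identify $\Sp\setminus\{y,o\}$ with ${\mathbb C}\setminus\{0\}$. A loop in this set is {\it $(y,o)$-essential} if its winding number is nonzero. An {\it angle function} on a subset is a continuous branch of the argument. By Eilenberg's criterion \cite{Ei}, a compact set separating $y$ from $o$ has no angle function. We also use the Schoenflies theorem, and the fact that in a closed topological disk two paths joining alternating pairs of boundary points must meet.

\subsection{Main results}

\begin{theorem}\label{main}
Let $(X,d)$ be a complete geodesic plane or a compact planar geodesic space. Then $(X,d)$ is $L_1$-embeddable if and only if it is pentagonal.
\end{theorem}

Thus such a space embeds as soon as its five-point subspaces do. The number five is optimal, since all four-point metric spaces embed. The easiest case of the proof needs no completeness and already contains the main theorem of \cite{CCN}:

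\begin{theorem}\label{unique}
Every uniquely geodesic plane is $L_1$-embeddable.
\end{theorem}

For smooth surfaces we obtain a classification with no assumption on the topology.

\begin{corollary}\label{riem}
A complete connected Riemannian surface without boundary is $L_1$-embeddable if and only if it is a round sphere or a plane without conjugate points.
\end{corollary}

Theorem \ref{main} covers planes to which no Crofton formula based on geodesic lines can apply. For example, let $0<a<2/\pi$ and, in polar coordinates, put
$$d((r,\theta),(r',\theta'))=|r-r'|+a\min(r,r')\,|\theta-\theta'|,\qquad \theta,\theta'\in\Sigma_\pi .$$
This complete geodesic metric is the integral of the cuts $\{r>\rho,\ \theta\in[\alpha,\alpha+\pi]\}$ against $\frac a2\,d\rho\,d\alpha$, plus that of the cuts $\{r>\rho\}$ against $(1-\frac{a\pi}2)\,d\rho$. It has no bi-infinite geodesic, because two points of radius $r$ are at distance at most $a\pi r$.

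We do not know whether Theorem \ref{main} remains true for incomplete planes or for non-planar surfaces. Section \ref{sec:convex} collects facts about intervals and circles, Section \ref{sec:crofton} contains the Crofton formulas, and Section \ref{sec:main} completes the proofs.

\section{Intervals and circles}\label{sec:convex}

\subsection{Convexity}
The convexity statements below are standard consequences of \eqref{penta}. Assertion (iv) is close to the use of antipodal quadruples in \cite{HKM,Ve}.

\begin{lemma}\label{five}
Let $X$ be a pentagonal space.
\begin{itemize}
\item[(i)] If $w_1,w_2\in I(u,v)$, then $e_{uv}(z)\le e_{w_1w_2}(z)$ and $\per(w_1,w_2,z)\le\per(u,v,z)$ for all $z$.
\item[(ii)] If $g=d(u,\cdot)-d(v,\cdot)$ and $y\in I(x,z)$, then $g(y)\le g(x)+g(z)+d(u,v)$.
\item[(iii)] Intervals and cones are convex.
\item[(iv)] If $C$ is a circle, then $e_{cc^*}(z)$ does not depend on $c\in C$.
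\end{itemize}
\end{lemma}

\begin{proof}
For (i), apply \eqref{penta} to $(u,v,z;w_1,w_2)$ and to $(w_1,w_2,z;u,v)$. For (ii), apply it to $(v,x,z;u,y)$. Intervals are convex by (i). Cones are convex by (ii), since $K(u,v)$ is the set where $g$ takes its least value $-d(u,v)$. Finally, $C\subseteq I(c,c^*)$ for all $c\in C$, so (iv) follows from (i).
\end{proof}

\subsection{Separating circles}

\begin{lemma}\label{sweep}
Let $X$ be a proper pentagonal planar geodesic space, let $p\in X$ and $Z\subseteq X$, and let $y,o\in\Sp$ be distinct.
\begin{itemize}
\item[(i)] If an interval avoids $y,o$ and contains a rectifiable $(y,o)$-essential loop, then it contains a circle separating $y$ from $o$.
\item[(ii)] If, for each $z\in Z$, the interval $I(p,z)$ contains neither $y$, nor $o$, nor a circle separating them, then $Z$ has an angle function.
\item[(iii)] If $Z$ is compact and separates $y$ from $o$, then for some $z\in Z$ the interval $I(p,z)$ contains $y$, or $o$, or a circle separating them.
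\end{itemize}
\end{lemma}

\begin{proof}
(i) The interval is compact, so it contains a shortest essential loop. Suppose that two points of this loop are closer in $X$ than along the loop. A geodesic between them lies in the interval, by convexity. It splits the loop into two shorter loops, one of which is essential, a contradiction. So the loop is a circle, and it separates $y$ from $o$ because it is essential.

(ii) Fix a value of the argument at $p$ and continue it along a geodesic from $p$ to $z$. By (i), the result does not depend on the geodesic. It is continuous in $z\in Z$ by the Arzel\`a--Ascoli theorem.

(iii) This follows from (ii) and Eilenberg's criterion.
\end{proof}

\begin{lemma}\label{disks}
Let $X$ be a compact planar geodesic space.
\begin{itemize}
\item[(i)] If $W$ is a union of pairwise disjoint disks, then $X\setminus W$ is a geodesic subspace.
\item[(ii)] If the union of a chain of disks omits at least two points of $\Sp$, then it is a disk.
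\end{itemize}
\end{lemma}

\begin{proof}
(i) If a geodesic with ends outside $W$ enters one of the disks $U$, replace its part between the first and last visits to $\partial U$ by a shortest arc of $\partial U$. The new geodesic avoids $U$ and has no new points in $W$. Treat the countably many disks in turn and take a subsequential limit.

(ii) The union $U$ is that of an increasing sequence of disks $U_n$. The circles $\partial U_n$ have bounded lengths. After passing to a subsequence, their constant-speed parametrizations converge uniformly, either to a point or to a circle $C$. The first case is impossible, since the diameters of $U_n$ and of $\Sp\setminus U_n$ in $\Sp$ stay away from zero. Winding numbers are stable under uniform convergence, so one disk of $C$ lies in $U$ and the other is disjoint from $U$. Also $C\cap U_m=\varnothing$ for each $m$, because $\partial U_n\cap U_m=\varnothing$ for $n\ge m$. Hence $U$ is a disk of $C$.
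\end{proof}

\section{Crofton formulas}\label{sec:crofton}

\subsection{Profiles}
Let $\Sigma=\Sigma_L$. A {\it profile} is a 1-Lipschitz function $\varphi:\Sigma\to{\mathbb R}$ with $\varphi(t)+\varphi(t+L)=L$. The profiles $t\mapsto|t-s|$ are called {\it extreme}. A continuous function $f$ on $\Sigma$ is {\it unimodal} if all sets $\{f\le\lambda\}$ are connected. Its total variation is then $\Var f=2(\max f-\min f)$. Note that $\psi\pm\varphi$ is unimodal whenever $\psi$ is an extreme profile and $\varphi$ is any profile.

The following construction imitates Blaschke's measure, in which a line is described by the position and the momentum with which it crosses a fixed geodesic (see \cite{Co}).

\begin{lemma}\label{measure}
Suppose that each point $u$ of a set $X_0\cup X_1$ is given a profile $\varphi_u$, which is extreme if $u\in X_0\cap X_1$. Then there are $\{0,1\}$-valued functions $\chi_u$ on a measure space $\Omega$ of mass $L$ such that $\delta(u,v)=\|\chi_u-\chi_v\|_1$ has the following properties.
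\begin{itemize}
\item[(i)] If $u,v$ lie in the same $X_i$, then $\delta(u,v)=\frac14\Var(\varphi_u-\varphi_v)$. This equals $\max(\varphi_u-\varphi_v)$ if $\varphi_u-\varphi_v$ is unimodal.
\item[(ii)] If $u\in X_0$, $v\in X_1$, and $\varphi_u+\varphi_v$ is unimodal, then $\delta(u,v)=\min(\varphi_u+\varphi_v)$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $\Omega=\Sigma\times[-1,1]$ with the measure $\frac14\,dt\,d\xi$. For $u\in X_i$, let $\chi_u$ be the indicator of $\{(t,\xi):\varphi_u'(t)>(-1)^i\xi\}$. If $u\in X_0\cap X_1$, then $\varphi_u'=\pm1$ and the two definitions agree almost everywhere. Integration in $\xi$ gives $\delta(u,v)=\frac14\int|\varphi'_u-\varphi'_v|$ in case (i), and
$$\delta(u,v)=\tfrac14\int(2-|\varphi'_u+\varphi'_v|)=L-\tfrac14\Var(\varphi_u+\varphi_v)$$
in case (ii). It remains to note that the maximum and the minimum add up to $0$ for $\varphi_u-\varphi_v$, and to $2L$ for $\varphi_u+\varphi_v$.
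\end{proof}

We will establish unimodality by deformation.

\begin{lemma}\label{deform}
Let $f$ be continuous on $\Sigma$, with $f(t)+f(t+L)$ constant, and let $m$ be a minimum point of $f$. Suppose that for each $t_0\in[0,L]$ there are a homotopy $(f_\lambda)_{0\le\lambda\le1}$ from $f_0=f$ to a unimodal function $f_1$, and nonempty sets $M_\lambda$ of minimum points of $f_\lambda$, such that
\begin{itemize}
\item[(a)] $f_\lambda(t)-f_\lambda(t_0)$ is nondecreasing in $\lambda$ for every $t$;
\item[(b)] $m\in M_0$, and the set $\{(\lambda,s):s\in M_\lambda\}$ is closed;
\item[(c)] any two points of $M_\lambda$ are joined by an arc of minimum points of $f_\lambda$.
\end{itemize}
Then $f$ is unimodal.
\end{lemma}

\begin{proof}
We first show that no $t_0\in[0,L]$ is separated from $m$ by two points $x,y$ with $f(x),f(y)>f(t_0)$. Otherwise these inequalities hold for all $f_\lambda$, by (a). By (c), each $M_\lambda$ then lies in a single component of $\Sigma\setminus\{x,y\}$. By (b) and the connectedness of $[0,1]$, this is always the component of $m$. So $\{f_1\le f_1(t_0)\}$ is disconnected, a contradiction.

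Now we show that $f$ is nondecreasing on $[m,m+L]$. It is then nonincreasing on the opposite arc, and hence unimodal. Suppose that $m\le x<y\le m+L$ and $f(x)>f(y)$. After subdividing, we may assume that $[x,y]$ lies in $[0,L]$ or in $[L,2L]$, modulo $2L$. Note that $m+L$ is a maximum point. In the first case, the points $x$ and $m+L$ separate $t_0=y$ from $m$. In the second case, the points $m+L$ and $y+L$ separate $t_0=x+L$ from $m$. Both cases contradict the first paragraph.
\end{proof}

\subsection{The Crofton formula of a circle}
In this subsection, $X$ is a compact pentagonal planar geodesic space. Let $C$ be a circle, identified with $\Sigma_L$, and let $U,V$ be its disks. By Lemma \ref{five}(iv), the {\it height} $h_C(u)=\frac12e_{cc^*}(u)\ge 0$ is well defined, and
$$\varphi_u(c)=d(u,c)-h_C(u)\qquad(c\in C)$$
is a profile, which is extreme for $u\in C$. Let $d_C$ be the $L_1$-semimetric given by Lemma \ref{measure} for the two {\it sides} $X\cap\overline U$ and $X\cap\overline V$.

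\begin{proposition}\label{circle}
If $u,v$ are on the same side of $C$, then
\begin{equation}\label{same}
d_C(u,v)=\max(\varphi_u-\varphi_v)\le d(u,v)-|h_C(u)-h_C(v)|.
\end{equation}
If they are on opposite sides, in particular if one of them lies on $C$, then
\begin{equation}\label{opposite}
d(u,v)=d_C(u,v)+h_C(u)+h_C(v).
\end{equation}
\end{proposition}

\begin{proof}
Let $u,v$ be on the same side and suppose that $g=d(u,\cdot)-d(v,\cdot)$ is not unimodal on $C$. Then there are $c_1,c_2,c_3,c_4$ in cyclic order with $g(c_i)<g(c_j)$ for all odd $i$ and even $j$. Within this side, join $u$ to $c_1,c_3$ and $v$ to $c_2,c_4$ by geodesics. For some odd $i$ and even $j$, the geodesics to $c_i$ and $c_j$ meet. Hence $d(u,c_j)+d(v,c_i)\le d(u,c_i)+d(v,c_j)$, that is, $g(c_j)\le g(c_i)$. This contradiction proves the equality in \eqref{same}. At a maximum point $c$ we have $d_C(u,v)+h_C(u)-h_C(v)=g(c)\le d(u,v)$, and the inequality follows by symmetry.

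Now let $u,v$ be on opposite sides and put $f=\varphi_u+\varphi_v$. Every geodesic from $u$ to $v$ meets $C$. So $\min f=d(u,v)-h_C(u)-h_C(v)$, and the set of minimum points is $C\cap I(u,v)$. Given $t_0\in C$, let $v_\lambda$ move from $v$ along a geodesic towards $t_0$, stopping when it first meets $C$. Put $f_\lambda=\varphi_u+\varphi_{v_\lambda}$ and $M_\lambda=C\cap I(u,v_\lambda)$. Condition (a) of Lemma \ref{deform} follows from the triangle inequality, (b) is clear, and (c) follows from the convexity of intervals. Since $\varphi_{v_1}$ is extreme, $f_1$ is unimodal. Thus $f$ is unimodal, and Lemma \ref{measure}(ii) gives \eqref{opposite}.
\end{proof}

For $u\in X$, let $\bar u=u$ if $u\in V$, and let $\bar u$ be any point of $C$ otherwise. Define
$$r_V(u,v)=(d-d_C)(\bar u,\bar v),\qquad \eta_V(u,v)=|h_C(\bar u)-h_C(\bar v)|.$$
By Proposition \ref{circle}, these functions do not depend on the choices, and
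\begin{equation}\label{decomp}
d=d_C+r_U+r_V.
\end{equation}
Moreover $\eta_V\le r_V$, with equality whenever one of the two points lies outside $V$. Our goal is to prove that the {\it remainder} $r_V$ is an $L_1$-semimetric. The next lemma says that in any suitable cut decomposition, the cuts which split $C$ add up to $d_C$.

\begin{lemma}\label{subtract}
Let $Y\supseteq C$ be a geodesic subspace contained in one side of $C$. Let $\delta',\delta''$ be $L_1$-semimetrics on $Y$, with $\delta''=0$ on $C\times C$. Suppose that $\delta=\delta'+\delta''$ satisfies $\delta\le d$ on $Y\times Y$ and $\delta=d$ on $Y\times C$. Then $\delta'-d_C$ is an $L_1$-semimetric on $Y$.
\end{lemma}

\begin{proof}
Let $Q\subseteq Y$ be finite, and let $N\subset C$ consist of $2n$ points with equal spacing $\epsilon=L/n$. Choose a geodesic in $Y$ from each point of $Q$ to each point of $N$. Add to $Q\cup N$ a common point of any two of these geodesics which meet. On the resulting finite set, write $\delta'$ and $\delta''$ as positive combinations of cuts. If $c\in N$ and $w\in I(u,c)$, then $\delta(u,c)=\delta(u,w)+\delta(w,c)$. Therefore
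\begin{equation}\label{monotone}
\text{none of the cuts separates $w$ from both $u$ and $c$.}
\end{equation}
Orient $C$ and call a pair $e=(c,c^+)$ of consecutive points of $N$ a {\it gap}. By \eqref{monotone}, a cut which splits $N$ divides it into two halves, at a pair $e,e^*$ of antipodal gaps. The cuts at a given pair have total weight $\epsilon$, and all of them come from $\delta'$. Let $\delta_N$ be the weighted sum of the cuts which split $N$. Then $\delta'-\delta_N$ is an $L_1$-semimetric on $Q$, so it suffices to show that $\delta_N\to d_C$ on $Q$ as $n\to\infty$.

Fix $u,v\in Q$ and put $g=d(u,\cdot)-d(v,\cdot)$. For $e=(c,c^+)$, let $m_e$ be the weight of the cuts separating $\{u,c\}$ from $\{v,c^+\}$. Then $\delta_N(u,v)=\sum_e m_e$ and $g(c^+)-g(c)=2(m_e-m_{e^*})$. Hence
\begin{equation}\label{error}
\delta_N(u,v)=\tfrac14\sum_e|g(c^+)-g(c)|+\sum_{\{e,e^*\}}2\min(m_e,m_{e^*}).
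\end{equation}
The first term tends to $\frac14\Var(g|_C)=d_C(u,v)$. Each summand of the second term is at most $\epsilon$, and we claim that at most two of them are positive.

Suppose that three are positive. Among the six corresponding gaps, take every second one in the cyclic order. For each of these three gaps $e$, take a cut counted by $m_e$. Let $A_1,A_2,A_3$ be the parts of these cuts which contain $u$; none of them contains $v$. The six gaps divide $N$ into six arcs, which lie alternately in exactly two and in exactly one of the sets $A_i$. So there are $c_1,c_2,c_3,c_4\in N$ in cyclic order such that $c_1,c_3$ lie in two of the sets and $c_2,c_4$ lie in one. One of the chosen geodesics from $u$ to $c_1,c_3$ meets one of those from $v$ to $c_2,c_4$, at a point $w$ of our finite set. By \eqref{monotone}, $w$ lies in at least two and in at most one of the sets $A_i$. This contradiction proves the claim, so the second term of \eqref{error} is at most $2\epsilon$.
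\end{proof}

The next lemma allows us to pass from a disk to any larger disk, whatever lies between their boundaries.

\begin{lemma}\label{annulus}
Let $V'\subseteq V$ be disks and let $Q\subseteq X\cap\overline{V'}$. If $r_{V'}$ is an $L_1$-semimetric on $Q\cup\partial V'$, then $r_V$ is an $L_1$-semimetric on $Q\cup\partial V$.
\end{lemma}

\begin{proof}
Let $C=\partial V$ and $C'=\partial V'$ have lengths $2L$ and $2L'$ and heights $h$ and $h'$. Let $U$ be the other disk of $C$. Consider the functions $\chi_u$ on $\Omega$ which define $d_{C'}$. Let $T\subseteq\Omega$ be the union of the sets $\{\chi_{c_1}\ne\chi_{c_2}\}$, for $c_1,c_2$ in a countable dense subset of $C$, and let $m$ be its measure. Write $d_{C'}=\tau+\beta$, where $\tau$ and $\beta$ are the integrals of $|\chi_u-\chi_v|$ over $T$ and over $\Omega\setminus T$.

Since $\beta\le d$, it vanishes on all of $C\times C$. So $\beta(u):=\beta(u,c)$ does not depend on $c\in C$. By \eqref{opposite},
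\begin{equation}\label{across}
d(u,c)=h'(u)+h'(c)+\tau(u,c)+\beta(u)\qquad(u\in X\cap\overline{V'},\ c\in C).
\end{equation}
For $b\in C'$, the distance $d_{C'}(b,b^*)=L'$ is the mass of $\Omega$. Hence $\chi_{b^*}=1-\chi_b$ almost everywhere, and for all $x\in X$,
\begin{equation}\label{complement}
\tau(x,b)+\tau(x,b^*)=m,\qquad \beta(b)+\beta(b^*)=L'-m.
\end{equation}

\medskip\noindent{\bf Claim.} {\it For each $b\in C'$ there is $c\in C$ such that
$$\tau(b,c^*)=\tau(b^*,c)=0\quad\text{and}\quad d(b,c)+d(b^*,c^*)\ge L+L'.$$}%
Apply Lemma \ref{sweep}(iii) in the geodesic subspace $A=X\setminus(U\cup V')$, with $p=b$, $Z=C$, $y\in V'$, and $o\in U$. We get $c\in C$ and a circle in $A\cap I(b,c)$ which separates $U$ from $V'$. For any $b_1\in C'$ and $c_1\in C$, a geodesic from $b_1$ to $c_1$ meets this circle, hence meets $I(b,c)$. The triangle inequality at a common point gives
\begin{align}
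d(b,c)+d(b_1,c_1)&\ge d(b,b_1)+d(c,c_1),\label{cross1}\\
d(b,c)+d(b_1,c_1)&\ge d(b,c_1)+d(b_1,c).\label{cross2}
\end{align}
The inequality of the Claim is \eqref{cross1} for $(b_1,c_1)=(b^*,c^*)$.

By \eqref{cross2}, the function $d(c,\cdot)-d(c_1,\cdot)$ attains its maximum over $C'$ at $b$. By Proposition \ref{circle}, this means that $d_{C'}(c,b)=d_{C'}(c,c_1)+d_{C'}(c_1,b)$. So $\chi_b\ne\chi_c$ almost everywhere on $\{\chi_c\neq\chi_{c_1}\}$. As $c_1$ is arbitrary, $\tau(b,c)=m$, and thus $\tau(b^*,c)=0$.

By Lemma \ref{five}(iv), the difference between the two sides of \eqref{cross2} changes sign when $c,c_1$ are replaced by their antipodes. It changes sign again when $b,b_1$ are replaced by theirs. Thus the pair $(b^*,c^*)$ also satisfies \eqref{cross2} for all $b_1,c_1$, and the same argument gives $\tau(b,c^*)=0$. The Claim is proved.

\medskip
We first compare the heights. Fix a pair $b,c$ as in the Claim and let $u\in X\cap\overline{V'}$. By \eqref{complement}, $\tau(u,c)+\tau(u,c^*)=m$. Adding \eqref{across} for $c$ and $c^*$, we obtain
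$$h(u)=h'(u)+\beta(u)+\kappa,\qquad\text{where } 2\kappa=h'(c)+h'(c^*)+m-L.$$
Here $\kappa\ge0$, because \eqref{across} and \eqref{complement} give
$$L+L'\le d(b,c)+d(b^*,c^*)=h'(c)+h'(c^*)+2m+(L'-m).$$

Next we show that $d_C(u,v)=\tau(u,v)$ for $u,v\in X\cap\overline{V'}$. By \eqref{same} and \eqref{across}, $2d_C(u,v)$ is the oscillation on $C$ of the function $k=\tau(u,\cdot)-\tau(v,\cdot)$, and $|k|\le\tau(u,v)$. By Proposition \ref{circle}, some $b\in C'$ satisfies $d_{C'}(u,b)-d_{C'}(v,b)=d_{C'}(u,v)$. Both $\tau$ and $\beta$ obey the triangle inequality, so $k(b)=\tau(u,v)$. By \eqref{complement}, $k(b^*)=-\tau(u,v)$. If $c$ is given by the Claim for this $b$, then $k(c^*)=k(b)$ and $k(c)=k(b^*)$. So the oscillation is $2\tau(u,v)$, as required.

Consequently, for $u,v\in Q$ and $c\in C$,
$$r_V(u,v)=r_{V'}(u,v)+\beta(u,v),\qquad r_V(u,c)=h'(u)+\beta(u)+\kappa .$$
Collapse $C$ to one additional point $\ast$. On $Q\sqcup\{\ast\}$, the function $r_V$ is the sum of three $L_1$-semimetrics: $r_{V'}$ with $\ast$ placed on $C'$, $\beta$ with $\ast$ placed on $C$, and $\kappa$ times the cut which isolates $\ast$.
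\end{proof}

\subsection{Blocks}
A {\it block} is a compact pentagonal planar geodesic space $R$ in which every circle has a disk disjoint from $R$. In this subsection, intervals in a block $R$ are taken in $R$. By Lemma \ref{sweep}(i), blocks have the following property.
\begin{itemize}
\item[(B)] An interval which avoids two points $y,o\in R$ contains no rectifiable $(y,o)$-essential loop.
\end{itemize}

\begin{proposition}\label{block}
Every block is $L_1$-embeddable.
\end{proposition}

The proof uses three lemmas.

\begin{lemma}\label{os}
Let $Q$ be a finite subset of a planar geodesic space $X$, and let $U\subset\Sp$ be open and connected. Suppose that any two points of $Q$ lie on a geodesic which avoids $U$ and has both ends on $\partial U$. Then $(Q,d)$ is $L_1$-embeddable.
\end{lemma}

\begin{proof}
For each pair $x,y\in Q$, take such a geodesic, passing through $z,x,y,z'$ in this order with $z,z'\in\partial U$, and cut it at $x$ and $y$ into three geodesics. We add these geodesics one at a time, rerouting them so that their union remains a finite graph. While following a new geodesic $\sigma$, whenever we first meet an earlier one $\sigma'$, we follow $\sigma'$ up to the last point of $\sigma$ on $\sigma'$. This preserves the ends and the length of $\sigma$, and is done at most once for each $\sigma'$.

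We obtain a finite connected plane graph $G$ disjoint from $U$, with all the points $z,z'$ on the face containing $U$. Let $\delta$ be given by the Okamura--Seymour theorem. Then
$$d(z,z')=\delta(z,z')\le\delta(z,x)+\delta(x,y)+\delta(y,z')\le d(z,x)+d(x,y)+d(y,z')=d(z,z'),$$
where the second inequality holds term by term. Hence $\delta(x,y)=d(x,y)$.
\end{proof}

\begin{lemma}\label{axis}
If all faces of a block $R$ are disks, then $R=I(p,q)$ for some $p,q\in R$.
\end{lemma}

\begin{proof}
Say that $p$ is {\it gated} on a circle $C$ if $C\subseteq I(p,z)$ for some $z\in C$. The points gated on $C$ form a closed set containing $C$.

\medskip\noindent{\bf Case 1.} Some point is not gated on the boundary $C$ of some face $U$.

\medskip\noindent
Let $p$ be any point not gated on $C$, and let $y\in R\setminus C$ and $o\in U$. As $R$ is a block, the only circle separating $y$ from $o$ is $C$. So Lemma \ref{sweep}(iii), with $Z=C$, shows that $R=\bigcup_{z\in C}I(p,z)$. By compactness, this equality also holds for limits of non-gated points. Since $R$ is connected, one such limit $p$ is gated, say $C\subseteq I(p,q)$. Then $R=I(p,q)$.

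\medskip\noindent{\bf Case 2.} Every point is gated on the boundary of every face (there may be no faces).

\medskip\noindent
Fix $p$, let $q$ be a farthest point from $p$, and suppose that there is $o\in R\setminus I(p,q)$. The cone $K=K(o,p)$ is closed and convex, and $q\notin K$. Put $F=K\cup\{q\}$. For $z\in R\setminus F$, the interval $I(p,z)$ avoids $q$ and $o$. By Lemma \ref{sweep}(ii), $R\setminus F$ has an angle function $\theta$ with respect to $q,o$.

Let $U$ be a face and $C=\partial U$. We assert that $C\setminus F$ is connected or empty. If $q\notin C$, this follows from the convexity of $K$. If $q\in C$, then $C\subseteq I(p,q)$, because $p$ is gated and $q$ is farthest from $p$. In this case $C\cap K=\varnothing$ and $C\setminus F=C\setminus\{q\}$.

The set $\overline U\setminus\{q,o\}$ is simply connected, so it has an angle function which agrees with $\theta$ on $C\setminus F$. In this way $\theta$ extends to $\Sp\setminus F$. To check continuity, let points $z_n$ in faces tend to $z\in R\setminus F$. Let $c_n$ be the first point of $R$ on the short spherical arc from $z_n$ to $z$. Then $\theta(c_n)\to\theta(z)$ and $\theta(z_n)-\theta(c_n)\to0$. Thus $\Sp\setminus F$ has an angle function. But this set contains a small essential loop around $q$, a contradiction.
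\end{proof}

Now let $R=I(p,q)$ be a block with $L=d(p,q)>0$, and fix a geodesic $\gamma:[0,L]\to R$ from $p$ to $q$. We treat $\gamma$ as one half of a circle $\Sigma=\Sigma_L$, although the other half need not exist in $R$. Since $d(u,p)+d(u,q)=L$, each $u\in R$ has the profile
$$\varphi_u(t)=d(u,\gamma(t)),\qquad\varphi_u(t+L)=L-d(u,\gamma(t))\qquad(0\le t\le L).$$
Clearly $|\varphi_u-\varphi_v|\le d(u,v)$ on $\Sigma$.

\begin{lemma}\label{sides}
The block $R=I(p,q)$ is the union of two closed sets $R_0,R_1$, both containing $\gamma$, with the following properties.
\begin{itemize}
\item[(i)] For each $w\in E:=R_0\cap R_1$ there is $s(w)\in\Sigma$ such that $\varphi_w=|\cdot-s(w)|$ and $d(u,w)=\varphi_u(s(w))$ for all $u\in R$.
\item[(ii)] If $u,v$ lie in the same $R_i$, then $\max(\varphi_u-\varphi_v)=d(u,v)$.
\end{itemize}
\end{lemma}

\begin{proof}
Cut $\Sp$ open along the arc $\gamma$. The result is a closed topological disk $D$, bounded by two copies $\gamma_0,\gamma_1$ of $\gamma$ with common ends $p,q$. A {\it track} is a path in $D$ which projects to a geodesic of $R$. The projection has finite fibers, so connected subsets of $D$ with small image are small. Hence tracks are equicontinuous, and every sequence of tracks has a subsequence converging to a track.

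Let $R_i$ consist of $\gamma$ and of all $u\in R\setminus\gamma$ which are joined by a track to $\gamma_i(t)$ for every $t\in[0,L]$. The sets $R_i$ are closed.

Let $u\in R\setminus\gamma$. A geodesic from $u$ to $\gamma(t)$ can be chosen to follow $\gamma$ after first meeting it, so there is a track from $u$ to $\gamma_0(t)$ or to $\gamma_1(t)$. The sets of those $t$ for which $I(u,\gamma(t))$ contains $p$, respectively $q$, have the form $[0,a]$ and $[b,L]$. For such $t$, both tracks exist. For $a<t<b$ only one exists: otherwise the two would project to a $(p,q)$-essential loop in $I(u,\gamma(t))$, contrary to (B). The existence of each track is a closed condition on $t$, so the same one exists throughout $(a,b)$. Thus $u\in R_0\cup R_1$. Moreover, $a\ge b$ if $u\in E$.

(i) For $w=\gamma(t)$, take $s(w)=t$. For $w\in E\setminus\gamma$, we have just seen that $p,q\in I(w,\gamma(t))$ for some $t$. Then $d(w,\gamma(t))=d(w,p)+t=d(w,q)+L-t$, whence $d(w,\gamma(t))=L$. By convexity, $I(w,\gamma(t))=R$. So $d(u,w)=\varphi_u(t+L)$ for all $u$, and we take $s(w)=t+L$. Letting $u$ run through $\gamma$ gives $\varphi_w=|\cdot-s(w)|$.

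(ii) Let $u,v\in R_0$, say. We must find $t$ with $v\in I(u,\gamma(t))$ or $u\in I(v,\gamma(t))$. Suppose that there is none; then $u,v\notin\gamma$. Each interval $I(u,\gamma(t))$ avoids $v$, so by convexity it also avoids $p$ or $q$. By (B), two tracks from $u$ to $\gamma_0(t)$ therefore form a loop with winding number zero about $v$ in $D$.

Consider the loop made of a track from $u$ to $p$, the arc $\gamma_0([0,t])$, and a track from $\gamma_0(t)$ to $u$. Its winding number about $v$ does not depend on the tracks. It is locally constant in $t$ and vanishes for $t=0$, so it vanishes for $t=L$. Thus, for every track $\sigma_u$ from $p$ to $q$ through $u$, the loop $\gamma_0\sigma_u^{-1}$ has winding number zero about $v$. The same holds with $u$ and $v$ exchanged.

Such tracks $\sigma_u,\sigma_v:[0,L]\to D$ exist because $R=I(p,q)$. They can meet only at equal parameter values, and no track from $p$ to $q$ contains both $u$ and $v$. Let $J$ be the maximal open interval containing $d(p,v)$ on which $\sigma_u\ne\sigma_v$. Redefine $\sigma_v$ to be $\sigma_u$ outside $J$. Then $\sigma_u(\overline J)\cup\sigma_v(\overline J)$ is a Jordan curve through $u$ and $v$. The remaining parts of the tracks join this curve to $\partial D$ without crossing it, so they avoid its interior. On this interior, the winding numbers of $\gamma_0\sigma_u^{-1}$ and $\gamma_0\sigma_v^{-1}$ are therefore constant, and they differ by one. But the first vanishes near $v$ and the second vanishes near $u$, a contradiction.
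\end{proof}

\begin{proof}[Proof of Proposition \ref{block}]
Let $R$ be a block with more than one point. Suppose first that some face $U$ is not a disk, and let $o\in U$. Then no circle separates $o$ from a point of $R$. By Lemma \ref{sweep}(iii) with $Z=\partial U$, for any $x,y\in R$ there is $z'\in\partial U$ with $y\in I(x,z')$. Likewise there is $z\in\partial U$ with $x\in I(z',z)$. So Lemma \ref{os} applies to every finite subset of $R$.

Otherwise $R=I(p,q)$ by Lemma \ref{axis}. Let $\delta$ be given by Lemma \ref{measure} for the sets $R_0,R_1$ of Lemma \ref{sides}. We show that $\delta=d$. Given $v\in R_i$ and $t_0\in[0,L]$, let $v_\lambda$ move from $v$ along a geodesic towards $\gamma(t_0)$, stopping when it first meets $E$. Then $v_\lambda\in R_i$ for all $\lambda$, the profile $\varphi_{v_1}$ is extreme, and $\varphi_{v_\lambda}(t)-\varphi_{v_\lambda}(t_0)$ is nondecreasing in $\lambda$ for all $t\in\Sigma$. To apply Lemma \ref{deform} to $f_\lambda=\varphi_{v_\lambda}\pm\varphi_u$, it remains to choose the sets $M_\lambda$.

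\medskip\noindent{\bf Case 1.} $u$ and $v$ lie in the same $R_i$.

\medskip\noindent
Put $f=\varphi_v-\varphi_u$. We show that its set of minimum points is connected, and for this we may assume that $\ell=d(u,v)>0$. Let $g=d(u,\cdot)-d(v,\cdot)$. By Lemma \ref{sides}(ii), the set in question is $P\cup(N+L)$, where
$$P=\{t\in[0,L]:g(\gamma(t))=\ell\},\qquad N=\{t\in[0,L]:g(\gamma(t))=-\ell\}.$$
Since cones are convex, $P$ and $N$ are disjoint real intervals. Suppose that both are nonempty and that, say, $N$ precedes $P$. Lemma \ref{five}(ii), with $x\in\gamma(N)$, $y\in\gamma(P)$, and $z=q$, gives $g(q)=\ell$. Then $g(p)=-\ell$, so $L$ belongs to both $P$ and $N+L$, and the union is connected.

The same applies to each pair $u,v_\lambda$, so we can take for $M_\lambda$ the set of all minimum points of $f_\lambda$. Hence $f$ is unimodal, and $\delta(u,v)=\max f=d(u,v)$.

\medskip\noindent{\bf Case 2.} $u\in R_0$ and $v\in R_1$.

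\medskip\noindent
Put $f=\varphi_v+\varphi_u$. For $t\in[0,L]$ and $z=\gamma(t)$ we have
$$f(t)=d(u,v)+e_{uv}(z),\qquad f(t+L)=d(u,v)+2L-\per(u,v,z).$$
By Lemma \ref{five}(i), $\per(u,v,z)\le\per(p,q,z)=2L$. So $f\ge d(u,v)$ on $\Sigma$. Equality holds on $M=\{s(w):w\in E\cap I(u,v)\}$, and this set is nonempty because every geodesic from $u$ to $v$ meets $E$.

Let $w_1,w_2\in E\cap I(u,v)$, and let $s$ lie on a shortest arc from $s(w_1)$ to $s(w_2)$. By Lemma \ref{sides}(i), $\varphi_{w_1}(s)+\varphi_{w_2}(s)=d(w_1,w_2)$. If $s\in[0,L]$, this says that $\gamma(s)\in I(w_1,w_2)\subseteq I(u,v)$. If $s=t+L$ with $t\in[0,L]$, it says that $\per(w_1,w_2,\gamma(t))=2L$, and then $\per(u,v,\gamma(t))\ge2L$ by Lemma \ref{five}(i). In both cases $s$ is a minimum point of $f$.

Define $M_\lambda$ in the same way for the pair $u,v_\lambda$. We have just verified condition (c). Condition (b) holds for any $m\in M$, because $E$ is compact and $w\mapsto s(w)$ is an isometric map. Hence $f$ is unimodal, and $\delta(u,v)=\min f=d(u,v)$.
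\end{proof}

\section{Proof of main results}\label{sec:main}

\subsection{Proof of Theorem \ref{main} for compact spaces}
Let $X$ be a compact pentagonal planar geodesic space. If $X$ has no circle, then it is a block and Proposition \ref{block} applies. Otherwise, by \eqref{decomp}, it suffices to prove the following statement.

\begin{proposition}\label{remainder}
For every disk $V$ and every finite set $Q\subseteq X\cap\overline V$, the remainder $r_V$ is an $L_1$-semimetric on $Q\cup\partial V$.
\end{proposition}

\begin{proof}
We use induction on $n=|Q|$. If $n\le1$, then $r_V$ is a nonnegative multiple of a cut. Let $n\ge2$, and let $U$ be the other disk of $\partial V$. Call an open set $W\subset\Sp$ {\it admissible} if
\begin{itemize}
\item all components of $W$ are disks;
\item one component $U_0$ contains $U$ and contains no point of $Q$;
\item every other component contains at most $n-1$ points of $Q$.
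\end{itemize}
The set $U$ is admissible. Each component of the union of a chain of admissible sets is the union of a chain of disks, and it omits either $Q$ or $U$. By Lemma \ref{disks}(ii), the union of the chain is admissible. So there is a maximal admissible set $W$, by Zorn's lemma.

We assert that the geodesic subspace $R=X\setminus W$ is a block. Let $\Gamma\subseteq R$ be a circle with disks $V_1\supseteq U_0$ and $V_2$. Each component of $W$ lies in $V_1$ or in $V_2$. If $Q\not\subseteq V_2$, then $W\cup V_2$ is admissible. If $Q\subseteq V_2$, then $W\cup V_1$ is admissible. By maximality, one of $V_1,V_2$ is disjoint from $R$, as asserted.

Let $U_1,\ldots,U_k$ be the components of $W$ which meet $Q$. For $0\le j\le k$, let $C_j=\partial U_j\subseteq R$, let $V^j$ be the other disk of $C_j$, and put
$$Y_j=R\cup\bigcup_{i=1}^j(X\cap U_i),\qquad d_j=d-\sum_{i=1}^jr_{U_i},\qquad \eta_j=\sum_{i=1}^j\eta_{U_i}.$$
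By Lemma \ref{disks}(i), $Y_j$ is a geodesic subspace. The $L_1$-semimetric $\eta_j$ vanishes on $R\times R$, and $d_j+\eta_j\le d$ with equality on $Y_j\times R$. So Lemma \ref{subtract} gives the following implication.
\begin{itemize}
\item[($\ast$)] If $d_j$ is an $L_1$-semimetric on $Y_j$, and $Y_j$ lies on one side of a circle $C\subseteq R$, then $d_j-d_C$ is an $L_1$-semimetric on $Y_j$.
\end{itemize}

We show by induction on $j$ that $d_j$ is an $L_1$-semimetric on $Y_j$. For $j=0$ this is Proposition \ref{block}. For $j\ge1$, \eqref{decomp} gives
$$d_j=d_{C_j}+\rho,\qquad\text{where }\ \rho=r_{V^j}-\sum_{i=1}^{j-1}r_{U_i}.$$
On $Y_{j-1}$ we have $\rho=d_{j-1}-d_{C_j}$, which is an $L_1$-semimetric by ($\ast$). The function $\rho$ is unchanged when a point of $U_j$ is replaced by a point of $C_j$. Hence $\rho$, and therefore $d_j$, is an $L_1$-semimetric on $Y_j$.

On $Q\cup C_0\subseteq Y_k$ we now have
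$$r_{V^0}=(d_k-d_{C_0})+\sum_{i=1}^kr_{U_i}.$$
The first term is an $L_1$-semimetric by ($\ast$). So is each $r_{U_i}$, by the induction hypothesis applied to $Q\cap U_i$. Since $V^0\subseteq V$ and $Q\subseteq\overline{V^0}$, Lemma \ref{annulus} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main} for planes}
Let $X$ be a complete pentagonal geodesic plane and let $Q\subset X$ be finite. It suffices to find a compact geodesic subspace containing $Q$. Let $\Delta\subset X$ be a closed topological disk containing $Q$, and let $y$ be an interior point of $\Delta$. Consider the $(y,\infty)$-essential loops which avoid the interior of $\Delta$. Some of them are rectifiable: replace short arcs of a large Jordan curve by geodesics. Let $(J_n)$ be a sequence of such loops whose lengths tend to the infimum. Recall that $X$ is proper.

\medskip\noindent{\bf Case 1.} Some subsequence of $(J_n)$ stays in a bounded set.

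\medskip\noindent
Then there is a shortest loop $J$ in our family. Let $Y$ be the complement in $X$ of the unbounded component of $X\setminus J$. It is compact and contains $\Delta$. Let $\sigma$ be a geodesic with ends on $J$ and otherwise outside $Y$. Its ends split $J$ into two paths, and one of them forms an essential loop with $\sigma$. By minimality, the other path is no longer than $\sigma$. So all excursions of a geodesic outside $Y$ can be replaced by parts of $J$, and $Y$ is a geodesic subspace.

\medskip\noindent{\bf Case 2.} The distance from $J_n$ to $\Delta$ tends to infinity.

\medskip\noindent
The lengths of the $J_n$ are bounded. So for large $n$, all intervals between points of $J_n$ avoid $\Delta$. By Lemma \ref{sweep}(iii) with $p\in Z=J_n$, one of these intervals contains a circle separating $y$ from $\infty$. The closed region of $X$ enclosed by this circle is compact and contains $\Delta$. It is a geodesic subspace, by the rerouting used in Lemma \ref{disks}(i). \qed

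\subsection{Proof of Theorem \ref{unique}}
Write $[x,z]$ for the geodesic from $x$ to $z$. It depends continuously on $z$. Indeed, let $z_n\to z$, and let $\epsilon>0$ be so small that the closed $\epsilon$-neighborhood of $[x,z]$ is compact. If infinitely many $[x,z_n]$ left this neighborhood, they would contain points at distance exactly $\epsilon$ from $[x,z]$. A limit of these points would belong to $I(x,z)=[x,z]$, which is absurd.

Given a finite set $Q$, take a closed topological disk $\Delta\subset X$ whose interior contains $[x,y]$ for all $x,y\in Q$. The geodesics from $x$ contract $\partial\Delta$ to a point, so one of the geodesics from $x$ to $\partial\Delta$ passes through $y$. Let $z'$ be its first point on $\partial\Delta$; then $y\in[x,z']\subset\Delta$. In the same way, some geodesic from $z'$ to $\partial\Delta$ passes through $x$. Let $z$ be its first point on $\partial\Delta$ after $x$. Then $x,y\in[z,z']\subset\Delta$, and Lemma \ref{os} applies with $U=\Sp\setminus\Delta$. \qed

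\subsection{Proof of Corollary \ref{riem}}
A complete Riemannian plane without conjugate points is uniquely geodesic, so it embeds by Theorem \ref{unique}. The round sphere embeds by integrating the cuts defined by its hemispheres.

Conversely, let $M$ be a complete pentagonal Riemannian surface. For $p\ne q$, let $S(p,q)$ be the set of initial unit vectors of the minimizing geodesics from $p$ to $q$. We first show that $S(p,q)$ is connected. If $v_1,v_2\in S(p,q)$ are not opposite, then for small $\epsilon$ the geodesic from $\exp_p(\epsilon v_1)$ to $\exp_p(\epsilon v_2)$ avoids $p$ and lies in $I(p,q)$. The directions of its points, seen from $p$, join $v_1$ to $v_2$ within $S(p,q)$.

It remains to exclude $S(p,q)=\{v,-v\}$. In that case fix a small $a>0$, and put $w_1=\exp_p(av)$, $w_2=\exp_p(-av)$, and $z=\exp_p(\epsilon v^\perp)$. The first variation formula gives $e_{pq}(z)=\epsilon+o(\epsilon)$ and $e_{w_1w_2}(z)=o(\epsilon)$. This contradicts Lemma \ref{five}(i).

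Suppose that all sets $S(p,q)$ are singletons. The points reached from $p$ by at least two minimizing geodesics are dense in the cut locus of $p$ \cite{Bi}. So all cut loci are empty, and $M$ is a plane without conjugate points.

Suppose now that $|S(p,q)|\ge2$ for some $p,q$. We assert that $M=I(p,q)$. No minimizing geodesic from $p$ continues beyond $q$. So if $o\notin I(p,q)$, then $I(p,z)$ avoids $q$ and $o$ for all $z$ on a small Jordan curve $J$ around $q$. Since $S(p,z)$ is connected, all minimizing geodesics from $p$ to $z$ are homotopic in $M\setminus\{q,o\}$. Lifting them from a fixed lift of $p$, as in Lemma \ref{sweep}(ii), we lift $J$ to a closed curve in the universal cover of $M\setminus\{q,o\}$. But $J$ is not contractible in $M\setminus\{q,o\}$, and the assertion follows.

In particular, $M$ is compact. By the first variation formula, every point $p'$ is joined to a farthest point $q'$ by at least two minimizing geodesics, so $M=I(p',q')$. Hence all geodesics from $p'$ minimize until they meet at $q'$. Thus $M$ is a Wiedersehen surface, and it is a round sphere by Green's theorem \cite{Gr}. \qed

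\end{document}
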